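\documentclass[12pt, letterpaper]{article}

\usepackage{natbib}
\bibpunct[ ]{(}{)}{,}{a}{}{,}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^4_\uparrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bg}{\bar\gamma}
\newcommand{\al}{\alpha}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TW}{\mathrm{TW}}

\title{A short proof of the upper tail large deviation principle for the directed landscape}
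\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Dauvergne and Vir\'ag proved that the directed landscape, viewed as a random directed metric, satisfies a large deviation principle whose rate function is a Kruzhkov entropy. We give a short proof of their theorem, including the description of all finite-rate metrics. We take a subsequential rate function and compute its minimum over the metrics lying above a given planted metric. The structure of finite-rate metrics, which the original proof has to develop in advance, is then a consequence of this computation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The directed landscape $\cL$ was constructed by \cite{DOV} as the scaling limit of Brownian last passage percolation, and is the central object of the KPZ universality class. It assigns a random signed distance to each pair of space-time points listed in increasing time order. Throughout, we write such a pair as $u=(p;q)=(x,s;y,t)$ with $s<t$, and let $\Rd$ be the set of all of them. A \textbf{metric} is a continuous function $e:\Rd\to\R$ that obeys the reverse triangle inequality
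$$
e(p;o)+e(o;q)\le e(p;q)
$$
whenever the three terms are defined. The set $\cE$ of metrics carries the metrizable topology of uniform convergence on bounded subsets of $\Rd$.

The landscape is a random metric, and its diffusive rescaling
$$
\cL_\ep(x,s;y,t)=\ep\,\cL(\ep^{-1/2}x,s;\ep^{-1/2}y,t)
$$
has one-point laws
\begin{equation}\label{e:one-point}
\cL_\ep(u)\overset{d}{=}d(u)+\ep\,(t-s)^{1/3}\,\TW,\qquad d(u)=-\frac{(y-x)^2}{t-s},
\end{equation}
where $\TW$ has the GUE Tracy-Widom distribution. For small $\ep$, then, $\cL_\ep$ is a weak random perturbation of the \textbf{Dirichlet metric} $d$. Its large deviations were found by \cite{DDV}. The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}\label{t:main}
There is a function $I:\cE\to[0,\infty]$ such that every Borel set $A\subset\cE$ satisfies
$$
-\inf_{A^\circ}I\le\liminf_{\ep\to0}\ep^{3/2}\log P(\cL_\ep\in A)\le\limsup_{\ep\to0}\ep^{3/2}\log P(\cL_\ep\in A)\le-\inf_{\bar A}I.
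$$
The sets $\{I\le a\}$, $a<\infty$, are compact, so $I$ is lower semicontinuous. It vanishes exactly at $d$, and $I(e)<I(e')$ whenever $e\le e'$ are distinct metrics of finite rate.
\end{theorem}

\subsection{The rate function}

A \textbf{path} is a continuous function $\ga:[s,t]\to\R$. We write $\bg(r)=(\ga(r),r)$ and call the image of $\bg$ the graph of $\ga$. The \textbf{length} of $\ga$ in a metric $e$ is
$$
|\ga|_e=\inf_{s=r_0<\dots<r_k=t}\ \sum_{i=1}^k e(\bg(r_{i-1});\bg(r_i)),
$$
and $\ga$ is a \textbf{geodesic} for $u=(\bg(s);\bg(t))$ if $|\ga|_e=e(u)$. Let $H^1$ be the set of absolutely continuous paths with $\int\ga'^2<\infty$.

A \textbf{density} is a Borel function $\rho:\R^2\to[0,\infty]$ that vanishes outside the graphs of countably many paths in $H^1$. We write $\rho\le\sigma$ if $\rho(\cdot,t)\le\sigma(\cdot,t)$ for almost every $t$, and identify $\rho$ with $\sigma$ if also $\sigma\le\rho$. The \textbf{Kruzhkov entropy} and the \textbf{planted metric} of $\rho$ are
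$$
\cK(\rho)=\int_\R\sum_{x\in\R}\rho(x,t)^{3/2}\,dt,\qquad
e_\rho(p;q)=\sup_\ga\int_s^t\big(\rho(\bg(r))-\ga'(r)^2\big)\,dr,
$$
where the supremum is over $\ga\in H^1$ from $p$ to $q$. Note that $e_\rho\ge e_0=d$. For now $e_\rho$ is only a function from $\Rd$ to $(-\infty,\infty]$. That it belongs to $\cE$ when $\cK(\rho)<\infty$ is part of the next theorem, which is also due to \cite{DDV}.

\begin{theorem}\label{t:rate}
The map $\rho\mapsto e_\rho$ is a bijection from the densities of finite entropy onto $\{e\in\cE:I(e)<\infty\}$. For every such density and every $\ga\in H^1$,
$$
I(e_\rho)=\tfrac43\cK(\rho),\qquad |\ga|_{e_\rho}=\int\big(\rho\circ\bg-\ga'^2\big).
$$
\end{theorem}

The original statement uses measures. The formula $\mu(A)=\int\sum_x(\rho\mathbf 1_A)(x,t)\,dt$ matches densities with the measures that live on countably many $H^1$ graphs and have an absolutely continuous time marginal on each graph. Under this correspondence $\rho$ is the temporal density of $\mu$, the mass of the graph of $\ga$ is $\int\rho\circ\bg$, and $\cK(\rho)=\int\sqrt\rho\,d\mu$. So densities of finite entropy are the \emph{planted network measures} of that paper.

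\subsection*{The proof}

The original proof first builds $I$ and studies it deterministically, through rightmost geodesics, weight functions and complete networks. It shows that $I$ is good and strictly increasing, and that planted metrics are continuous and determine their measures. These facts are then fed into the probabilistic bounds.

We reverse the order. Exponential tightness provides a large deviation principle along a subsequence, with some unknown good rate function $J$. Two correlation inequalities show that
\begin{equation}\label{e:cone-intro}
\min\{J(e):e\ge e_\rho\}=\tfrac43\cK(\rho)
\end{equation}
for densities of finite entropy. The main deterministic input is Lemma \ref{l:local}, which differentiates a monotone function. It implies that the densities $\rho$ with $e_\rho\le e$ are closed under countable suprema. If $J(e)<\infty$, then \eqref{e:cone-intro} bounds their entropy, so there is a largest one, $\rho_e$. A martingale argument gives $e=e_{\rho_e}$. Finally, a minimizer $e$ in \eqref{e:cone-intro} has $\rho_e\ge\rho$ and $\cK(\rho_e)\le\cK(\rho)$, so it must be $e_\rho$. This identifies $J$. Goodness of $I$, continuity of $e_\rho$ and injectivity of $\rho\mapsto e_\rho$ need no separate proofs.

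The probabilistic estimates also become shorter. For tightness we chain $\cL_\ep$ itself over one fixed dyadic set, which replaces the neighborhood bounds and the covering by the Heisenberg group. For spatial independence, an inequality without error term is enough. The ordering of geodesics in the plane is never used.

\subsection*{Previous work}

We use no result of \cite{DDV}, but several of our ideas come from that paper. It bounds probabilities of cones $\{e'\ge e\}$ and removes the cone by strict monotonicity. Our Lemma \ref{l:dyadic} is a form of its Lemma 5.3, our Lemma \ref{l:compact} follows its Lemma 4.3, and our Lemma \ref{l:network} uses the cutting procedure of its Lemma 6.6. Chaining for a lower bound and then using the triangle inequality for an upper bound is the method of its Section 3.2. Obtaining spatial independence from a prelimiting model is the method of its Proposition 3.5.

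The other close work is by \cite{Vb}, who proves a metric-level large deviation principle at speed $n$ for first passage percolation; see \cite{Va} for speed $n^d$. He too computes the rate of cones first, using the FKG inequality along finely spaced points for one bound and disjoint paths for the other. Section \ref{s:cones} follows this pattern. The method of subsequential rate functions goes back to \cite{Pu} and \cite{OV}. The limiting argument in Proposition \ref{p:structure} is modeled on F.~Riesz's classical characterization of functions with a derivative in $L^p$.

At the level of height functions, upper tail large deviations for TASEP were studied by \cite{Je} and \cite{Var}, and established by \cite{QT}. Theorems \ref{t:main} and \ref{t:rate} have been applied to the Airy process by \cite{DT} and to the directed geodesic by \cite{Sp}. We do not revisit these applications or those in the original paper.

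\subsection*{Organization}

Section \ref{s:prelim} states the results that we quote and proves the two correlation inequalities. Section \ref{s:tight} proves exponential tightness. Section \ref{s:dens} contains three deterministic lemmas about densities. We prove \eqref{e:cone-intro} in Section \ref{s:cones}, and the two theorems in Section \ref{s:finite}.

\section{Preliminaries}\label{s:prelim}

Say that a point $o=(z,r)$ with $s<r<t$ \textbf{splits} $u=(p;q)$ in the metric $e$ if $e(u)=e(p;o)+e(o;q)$. Every interior point of a geodesic for $u$ splits $u$. A metric satisfies the \textbf{composition law} if every $u$ is split by some point at each time $r\in(s,t)$.

Besides \eqref{e:one-point}, we use the following facts from \cite{DOV}; see Definition 1.4 and Theorems 1.5, 1.7 and 1.8 there.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Almost surely, $\cL$ satisfies the composition law. Its restrictions to time intervals with disjoint interiors are independent.
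\item\label{L2} For fixed $u$, almost surely $\cL$ has a unique geodesic for $u$.
\item\label{L3} Let $W_i$, $i\in\Z$, be independent two-sided Brownian motions. A \emph{staircase} from $(a,j)$ to $(b,k)$ is a nonincreasing right-continuous function $\pi:[a,b]\to\{k,\dots,j\}$ with $\pi(b)=k$. Its weight is the sum over $i$ of the increment of $W_i$ on the interval $\{\pi=i\}$. Let $T^n(u)$ be the largest weight of a staircase from $(s+2xn^{-1/3},-\lfloor sn\rfloor)$ to $(t+2yn^{-1/3},-\lfloor tn\rfloor)$, and set
$$
L^n(u)=n^{1/6}\big(T^n(u)-2(t-s)n^{1/2}-2(y-x)n^{1/6}\big).
$$
Call $(\pi(r)+nr)/(2n^{2/3})$ the \emph{position} of $\pi$ at $r$. The models for different $n$ can be coupled with $\cL$ so that the following holds for each fixed $u$. First, $L^n(u)\to\cL(u)$ in probability. Second, the position of a maximizing staircase, reparametrized affinely by $[s,t]$, almost surely converges uniformly to the $\cL$-geodesic for $u$.
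\end{enumerate}
By scaling, \ref{L1} and \ref{L2} also hold for $\cL_\ep$.

The Tracy-Widom tails, see \cite{RRV}, Theorem 1.3, are
\begin{equation}\label{e:tails}
P(\TW>m)=e^{-(4/3+o(1))m^{3/2}},\qquad P(\TW<-m)=e^{-(1/12+o(1))m^{3}},\qquad m\to\infty.
\end{equation}
Together with \eqref{e:one-point}, they give for all $\al\in\R$
\begin{equation}\label{e:R}
\lim_{\ep\to0}\ep^{3/2}\log P(\cL_\ep(u)>\al)=-R_u(\al),\qquad R_u(\al):=\frac43\,\frac{(\al-d(u))_+^{3/2}}{(t-s)^{1/2}},
\end{equation}
and the same limit with $\ge$ in place of $>$.

We also need the large deviation analogue of Prokhorov's theorem. Recall that a rate function is \textbf{good} if its sub-level sets are compact.

\begin{theorem}[\cite{DZ}, Lemma 4.1.23]\label{t:prokhorov}
Let $Y_k$ be random elements of a separable metric space and let $v_k\to\infty$. Suppose that for every $m$ there is a compact set $\cC$ with $\limsup_k v_k^{-1}\log P(Y_k\notin\cC)\le-m$. Then along a subsequence, $Y_k$ satisfies a large deviation principle at speed $v_k$ with a good rate function.
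\end{theorem}

\subsection{Two correlation inequalities}

Consider finitely many $u_i\in\Rd$ and open intervals $V_i\subset\R$. We call the family $(u_i,V_i)$ \textbf{separated} if for all $i\ne j$, either the time intervals of $u_i$ and $u_j$ have disjoint interiors, or these time intervals coincide and $V_i\cap V_j=\emptyset$.

\begin{proposition}\label{p:corr}
Let $u_1,\dots,u_k\in\Rd$, $\al_1,\dots,\al_k\in\R$ and $\ep>0$. Then
\begin{equation}\label{e:harris}
P\big(\cL_\ep(u_i)\ge\al_i\text{ for all }i\big)\ge\prod_iP(\cL_\ep(u_i)>\al_i).
\end{equation}
If $(u_i,V_i)$ is separated and $\Pi_i$ is the $\cL_\ep$-geodesic for $u_i$, then
\begin{equation}\label{e:strips}
P\big(\cL_\ep(u_i)>\al_i\text{ and }\Pi_i\text{ takes values in }V_i,\text{ for all }i\big)\le\prod_iP(\cL_\ep(u_i)\ge\al_i).
\end{equation}
\end{proposition}

\begin{proof}
By rescaling the data we may take $\ep=1$. If staircases may only jump at a fixed finite set of times, then the largest weights are nondecreasing functions of finitely many independent Brownian increments. By the inequality of \cite{Ha}, increasing events of independent random variables are positively correlated. Letting the finite set increase to a dense set, we get
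$$
P(L^n(u_i)>\al_i\text{ for all }i)\ge\prod_iP(L^n(u_i)>\al_i).
$$
Now \ref{L3} and the portmanteau theorem give \eqref{e:harris}.

In \eqref{e:strips}, the condition with index $i$ depends only on the restriction of $\cL$ to the time interval of $u_i$. By \ref{L1} we may therefore assume that all time intervals coincide, so that the $V_i$ are disjoint. Define $\tilde L^n_i\le L^n(u_i)$ in the same way as $L^n(u_i)$, but using only staircases whose position stays in $V_i$. It is determined by the increments of each $W_j$ on the interval $\{r:(j+nr)/(2n^{2/3})\in V_i\}$. Hence $\tilde L^n_1,\dots,\tilde L^n_k$ are independent. Let $A$ be the event in \eqref{e:strips}. By \ref{L3}, outside an event of probability $o(1)$, on $A$ we have $\tilde L^n_i=L^n(u_i)>\al_i$ for all $i$. Therefore
\[
P(A)\le\liminf_{n\to\infty}\prod_iP(\tilde L^n_i>\al_i)\le\limsup_{n\to\infty}\prod_iP(L^n(u_i)\ge\al_i)\le\prod_iP(\cL(u_i)\ge\al_i).\qedhere
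\]
\end{proof}

\section{Topology and exponential tightness}\label{s:tight}

Let $\|u\|$ be the supremum norm on $\R^4$, and set
$$
\phi(u)=(1+\|u\|)(t-s)^{1/4}.
$$
Let $\cC_M$ be the set of metrics that satisfy the composition law and the bound $|e-d|\le M\phi$. The goal of this section is the following.

\begin{proposition}\label{p:tight}
Each $\cC_M$ is compact. There are constants $M_0,c_0,C>0$ such that
$$
P(\cL_\ep\notin\cC_M)\le C\exp\big(-c_0(M/\ep)^{3/2}\big)\qquad\text{for all }M\ge M_0,\ \ep\in(0,1].
$$
\end{proposition}

Below, $C$ may change from line to line. Let $\ell_u$ be the affine function with $\ell_u(s)=x$ and $\ell_u(t)=y$. For points $p_i=(\ell_u(r_i)+\xi_i,r_i)$ with $r_0<\dots<r_k$, expanding the squares gives
\begin{equation}\label{e:squares}
d(p_0;p_k)-\sum_{i=1}^kd(p_{i-1};p_i)=\sum_{i=1}^k\frac{(\xi_i-\xi_{i-1})^2}{r_i-r_{i-1}}-\frac{(\xi_k-\xi_0)^2}{r_k-r_0}.
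\end{equation}

\subsection{Compactness}

\begin{lemma}\label{l:confine}
For all $M,n$ there is $C$ with the following property. If $e\in\cC_M$, $\|u\|\le n$ and $(z,r)$ splits $u$ in $e$, then $|z-\ell_u(r)|\le C(t-s)^{5/8}$.
\end{lemma}

\begin{proof}
Put $o=(z,r)$ and $\xi=|z-\ell_u(r)|$, so that $|z|\le n+\xi$. By \eqref{e:squares} and the identity $e(p;q)=e(p;o)+e(o;q)$,
$$
\frac{4\xi^2}{t-s}\le\frac{\xi^2}{r-s}+\frac{\xi^2}{t-r}=d(p;q)-d(p;o)-d(o;q)\le3M(1+n+\xi)(t-s)^{1/4}.
$$
Since $t-s\le2n$, this bounds $\xi$ in terms of $M$ and $n$. Substituting that bound on the right gives the claim.
\end{proof}

\begin{lemma}\label{l:compact}
Each $\cC_M$ is compact.
\end{lemma}

\begin{proof}
Constants here depend on $M$ and $n$. Let $e\in\cC_M$, $X=e-d$ and $0<h\le1/2$. We claim that if $u$ and $u'=(p';q')$ have norm at most $n$ and $\|u-u'\|\le h^3$, then
\begin{equation}\label{e:equi}
X(u)-X(u')\le Ch^{1/4}.
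\end{equation}
If $t-s\le3h$, then both terms are $O(h^{1/4})$. Otherwise, two applications of the composition law give points $a,b$ at times $s+h$, $t-h$ with $e(u)=e(p;a)+e(a;b)+e(b;q)$. By Lemma \ref{l:confine}, their norms are at most $C$. The triangle inequality for $p',a,b,q'$ yields
$$
e(u)-e(u')\le\big[e(p;a)-e(p';a)\big]+\big[e(b;q)-e(b;q')\big].
$$
The four pairs on the right have time gaps in $[h/2,2h]$, so replacing $e$ by $d$ there costs at most $Ch^{1/4}$. On pairs of norm at most $C$ and time gap at least $h/2$, the gradient of $d$ is $O(h^{-2})$. So the two resulting brackets are $O(h)$, as is $d(u)-d(u')$. This proves \eqref{e:equi}.

Thus the functions $e-d$, $e\in\cC_M$, are uniformly bounded and uniformly equicontinuous on every bounded set. By the Arzel\`a-Ascoli theorem, any sequence in $\cC_M$ has a subsequence that converges uniformly on bounded sets. The triangle inequality and the bound $|e-d|\le M\phi$ pass to the limit. So does the composition law, because splitting points stay bounded by Lemma \ref{l:confine}.
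\end{proof}

\subsection{Chaining}

For $h\in\{2^k:k\in\Z\}$, let $U_h=\{u\in h\Z^4:0<t-s\le12h\}$, and let $U=\bigcup_hU_h$.

\begin{lemma}\label{l:chain}
There is an absolute constant $M_0$ such that the following holds. If $e\in\cE$, $M\ge1$ and $|e-d|\le M\phi$ on $U$, then $|e-d|\le M_0M\phi$ on $\Rd$.
\end{lemma}

\begin{proof}
Let $X=e-d$ and fix $u$. For points $p_i$ as in \eqref{e:squares}, the triangle inequality gives
\begin{equation}\label{e:link}
X(p_0;p_k)\ge\sum_{i=1}^k\Big[X(p_{i-1};p_i)-\frac{(\xi_i-\xi_{i-1})^2}{r_i-r_{i-1}}\Big].
\end{equation}
Let $h$ be the power of $2$ with $4h\le t-s<8h$, and put $h_j=2^{-j}h$. All points chosen below have norm at most $3\|u\|$.

For the lower bound, choose for each $j\ge0$ points $a_j,b_j\in h_j\Z^2$ within horizontal distance $h_j$ of the line $\ell_u$, with times in $[s+h_j,s+2h_j)$ and $(t-2h_j,t-h_j]$ respectively. The pair $(a_0;b_0)$ lies in $U_{h_0}$. For $j\ge1$, the pairs $(a_j;a_{j-1})$ and $(b_{j-1};b_j)$ lie in $U_{h_j}$. Apply \eqref{e:link} to the chain $a_k,\dots,a_0,b_0,\dots,b_k$. A link in $U_{h_j}$ has time gap at least $h_j$, so it contributes at least
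$$
-CM(1+\|u\|)h_j^{1/4}-Ch_j.
$$
The second term can be absorbed into the first, since $h_j^{3/4}\le2(1+\|u\|)$. Summing over $j$ gives $X(a_k;b_k)\ge-CM\phi(u)$. Letting $k\to\infty$, we get $X(u)\ge-CM\phi(u)$, and this holds for every $u\in\Rd$.

For the upper bound, choose $a,b\in h\Z^2$ within horizontal distance $h$ of $\ell_u$, with times in $(s-2h,s-h]$ and $[t+h,t+2h)$. Then $(a;b)\in U_h$. By \eqref{e:link} for the chain $a,p,q,b$, and the lower bound just proved,
\[
X(u)\le X(a;b)-X(a;p)-X(q;b)+2h\le CM\phi(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tight}]
Compactness is Lemma \ref{l:compact}. Let $M\ge1\ge\ep$, and put
$$
\lambda=(M/\ep)^{3/2}\ge1,\qquad\psi(u)=(1+\|u\|)^{3/2}(t-s)^{-1/8}\ge1+\|u\|.
$$
By \eqref{e:tails}, $P(|\TW|>m)\le Ce^{-m^{3/2}}$ for all $m\ge0$. So by \eqref{e:one-point},
$$
P\big(|\cL_\ep(u)-d(u)|>M\phi(u)\big)\le Ce^{-\lambda\psi(u)}\le Ce^{1-\lambda}e^{-\psi(u)}.
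$$
If $u\in U$ and $\psi(u)\le m$, then $\|u\|\le m$ and $t-s\ge m^{-8}$, so $u\in h\Z^4$ for a power of two $h\ge m^{-8}/12$. The number of such $u$ is at most polynomial in $m$, and hence $\sum_{u\in U}e^{-\psi(u)}<\infty$. A union bound, Lemma \ref{l:chain} and \ref{L1} now give $P(\cL_\ep\notin\cC_{M_0M})\le Ce^{-\lambda}$.
\end{proof}

\begin{corollary}\label{c:subseq}
Every sequence $\ep_k\to0$ has a subsequence along which $\cL_\ep$ satisfies a large deviation principle on $\cE$ at speed $\ep^{-3/2}$, with a good rate function $J$. Every $e$ with $J(e)<\infty$ satisfies the composition law and $e\ge d$.
\end{corollary}

\begin{proof}
The space $\cC=\bigcup_M\cC_M$ is $\sigma$-compact, hence separable, and it contains $\cL_\ep$ almost surely for $\ep\le1$. In particular $\cL_\ep$ is Borel measurable, since distances in $\cC$ are determined by countably many evaluations. Proposition \ref{p:tight} and Theorem \ref{t:prokhorov} give the principle on $\cC$. It extends to $\cE$ by setting $J=\infty$ outside $\cC$.

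If $e(u)<d(u)-\delta$ for some $u$ and $\delta>0$, then $\{e':e'(u)<d(u)-\delta\}$ is a neighborhood of $e$. By \eqref{e:one-point} and \eqref{e:tails}, its probability is at most $e^{-c\ep^{-3}}$ for some $c>0$ and small $\ep$. So $J(e)=\infty$.
\end{proof}

\section{Densities and weighted paths}\label{s:dens}

This section is deterministic. A \textbf{weighted path} is a pair $(\ga,f)$, where $\ga\in H^1$ and $f\ge0$ is an integrable Borel function on the domain of $\ga$. A metric $e$ \textbf{dominates} $(\ga,f)$ if
\begin{equation}\label{e:dom}
e(\bg(a);\bg(b))\ge\int_a^b(f-\ga'^2)\qquad\text{for all }a<b\text{ in the domain of }\ga.
\end{equation}
By definition, a metric $e\ge e_\rho$ dominates $(\ga,\rho\circ\bg)$ for every $\ga\in H^1$; here $\rho\circ\bg$ is integrable because $e$ is finite. The next lemma is a converse. It allows the paths to meet in arbitrary sets.

\begin{lemma}\label{l:local}
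Suppose that a metric $e\ge d$ dominates countably many weighted paths $(\ga_i,f_i)$. Let $\rho(x,t)=\sup\{f_i(t):\ga_i(t)=x\}$, with $\sup\emptyset=0$. Then $e\ge e_\rho$.

In particular, if $e\ge e_{\rho_n}$ for a sequence of densities $\rho_n$, then $e\ge e_{\sup_n\rho_n}$.
\end{lemma}

\begin{proof}
Let $\pi\in H^1$ be a path from $p=(x,s)$ to $q=(y,t)$, and put
$$
F(r)=e(p;\bar\pi(r))+\int_s^r\pi'^2,\qquad r\in(s,t].
$$
Since $e\ge d$, the Cauchy-Schwarz inequality gives $F\ge0$. With the triangle inequality, it also gives
\begin{equation}\label{e:monotone}
F(r')-F(r)\ge e(\bar\pi(r);\bar\pi(r'))+\int_r^{r'}\pi'^2\ge0,\qquad r<r'.
\end{equation}
So $F$ is differentiable almost everywhere, $F'\ge0$, and $F(t)\ge\int_s^tF'$.

Fix $i$, and let $Z$ be the set of times in $(s,t)$ at which $\pi=\ga_i$. For $r<r'$ in $Z$, \eqref{e:dom} and \eqref{e:monotone} show that
$$
F(r')-F(r)\ge\int_r^{r'}\big(f_i-\ga_i'^2+\pi'^2\big).
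$$
All but countably many $r\in Z$ are limits from the right of points $r'\in Z$. Taking difference quotients along such points, we first see that $\pi'=\ga_i'$ almost everywhere on $Z$. Lebesgue's differentiation theorem then gives $F'\ge f_i$ almost everywhere on $Z$.

As there are countably many $i$, we have $F'\ge\rho\circ\bar\pi$ almost everywhere. Hence $e(p;q)\ge\int_s^t(\rho\circ\bar\pi-\pi'^2)$, which proves the first claim. For the second, apply the first to the weighted paths $(\ga,\rho_n\circ\bg)$, where for each $n$ the path $\ga$ runs over a countable family whose graphs cover $\{\rho_n>0\}$.
\end{proof}

The remaining two lemmas approximate the entropy by sums of one-point rates.

\begin{lemma}\label{l:network}
For every density $\rho$ there are countably many paths $\ga_i\in H^1$ whose graphs cover $\{\rho>0\}$ outside a countable set of times, and become disjoint when their endpoints are removed. Consequently,
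\begin{equation}\label{e:K-sum}
\cK(\rho)=\sum_i\int(\rho\circ\bg_i)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let the graphs of $\pi_1,\pi_2,\ldots\in H^1$ cover $\{\rho>0\}$. Consider the times $r$ in the interior of the domain of $\pi_j$ at which $\bar\pi_j(r)$ lies on none of the graphs of $\pi_1,\dots,\pi_{j-1}$. They form an open set. Restrict $\pi_j$ to the closure of each component of this set, and do so for every $j$.
\end{proof}

For a path $\ga$, let $\cQ_n(\ga)$ be the set of intervals $[j2^{-n},(j+1)2^{-n}]$, $j\in\Z$, contained in its domain. For a weighted path $(\ga,f)$ and $Q=[a,b]\in\cQ_n(\ga)$, put
$$
u_Q=(\bg(a);\bg(b)),\qquad w_Q=\int_Q(f-\ga'^2),\qquad\Sigma_n(\ga,f)=\sum_{Q\in\cQ_n(\ga)}R_{u_Q}(w_Q).
$$

\begin{lemma}\label{l:dyadic}
We have $\Sigma_n(\ga,f)\le\frac43\int f^{3/2}$ for all $n$, and $\Sigma_n(\ga,f)\to\frac43\int f^{3/2}$ as $n\to\infty$.
\end{lemma}

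\begin{proof}
Writing $\langle\cdot\rangle_Q$ for the average over $Q$, the definition \eqref{e:R} reads
$$
R_{u_Q}(w_Q)=\tfrac43|Q|\,\big(\langle f\rangle_Q-\langle\ga'^2\rangle_Q+\langle\ga'\rangle_Q^2\big)_+^{3/2}.
$$
By Jensen's inequality this is at most $\frac43|Q|\langle f\rangle_Q^{3/2}\le\frac43\int_Qf^{3/2}$. The expression in parentheses, viewed as a step function of time, converges almost everywhere to $f$. Fatou's lemma gives the limit.
\end{proof}

\section{Large deviation bounds on cones}\label{s:cones}

From now on we fix a subsequence and a rate function $J$ as in Corollary \ref{c:subseq}. Limits in $\ep$ are taken along this subsequence.

\begin{proposition}\label{p:cone}
Let $\rho$ be a density.
\begin{enumerate}[label=(\roman*)]
\item\label{i:upper} Every metric $e\ge e_\rho$ has $J(e)\ge\frac43\cK(\rho)$.
\item\label{i:lower} If $\cK(\rho)<\infty$, then some metric $e\ge e_\rho$ has $J(e)\le\frac43\cK(\rho)$.
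\end{enumerate}
\end{proposition}

\subsection{The upper bound}

\begin{lemma}\label{l:sum}
Let $J(e)<\infty$, and let $M\ge M_0$ satisfy $c_0M^{3/2}>J(e)$. Let $(u_i,V_i)$ be a separated family. Suppose that for each $i$, every geodesic for $u_i$ in every metric of $\cC_M$ takes values in $V_i$. Then
$$
\sum_iR_{u_i}(e(u_i))\le J(e).
$$
In particular, taking $V_i=\R$, this bound holds whenever the time intervals of the $u_i$ have disjoint interiors.
\end{lemma}

\begin{proof}
For $\delta>0$, the set $O=\{e':e'(u_i)>e(u_i)-\delta\text{ for all }i\}$ is an open neighborhood of $e$, so $\liminf\ep^{3/2}\log P(\cL_\ep\in O)\ge-J(e)$. On the other hand, \eqref{e:strips} gives
$$
P(\cL_\ep\in O)\le P(\cL_\ep\notin\cC_M)+\prod_iP\big(\cL_\ep(u_i)\ge e(u_i)-\delta\big).
$$
By Proposition \ref{p:tight} and \eqref{e:R}, it follows that
$$
J(e)\ge\min\Big(c_0M^{3/2},\ \sum_iR_{u_i}(e(u_i)-\delta)\Big).
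$$
The first entry exceeds $J(e)$, so the second is at most $J(e)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cone}\ref{i:upper}]
Assume $J(e)<\infty$, and fix $M$ as in Lemma \ref{l:sum}. In \eqref{e:K-sum} we may keep finitely many paths and trim their ends. By monotone convergence, it is therefore enough to show that
\begin{equation}\label{e:finite-sum}
\tfrac43\sum_{i=1}^k\int f_i^{3/2}\le J(e),\qquad f_i=\rho\circ\bg_i,
\end{equation}
for paths $\ga_1,\dots,\ga_k\in H^1$ with disjoint graphs. Choose $\eta>0$ so that $|\ga_i-\ga_j|\ge2\eta$ for $i\ne j$ wherever both are defined. For $Q=[a,b]\in\cQ_n(\ga_i)$, let
$$
u_{i,Q}=(\bg_i(a);\bg_i(b)),\qquad V_{i,Q}=(\ga_i(a)-\eta,\ga_i(a)+\eta).
$$
This family is separated. For large $n$ it satisfies the hypothesis of Lemma \ref{l:sum}, by Lemma \ref{l:confine} and the uniform continuity of the $\ga_i$. Since $e$ dominates each $(\ga_i,f_i)$ and $R_u$ is nondecreasing,
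$$
J(e)\ge\sum_{i,Q}R_{u_{i,Q}}(e(u_{i,Q}))\ge\sum_{i=1}^k\Sigma_n(\ga_i,f_i).
$$
Letting $n\to\infty$ and using Lemma \ref{l:dyadic} gives \eqref{e:finite-sum}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition \ref{p:cone}\ref{i:lower}]
Take the paths $\ga_1,\ga_2,\dots$ of Lemma \ref{l:network}, and let $f_i=\rho\circ\bg_i\in L^{3/2}$. Let $A_n$ be the closed set of metrics that satisfy the inequality in \eqref{e:dom} for $(\ga_i,f_i)$ whenever $i\le n$ and $[a,b]\in\cQ_n(\ga_i)$. By \eqref{e:harris}, \eqref{e:R}, Lemma \ref{l:dyadic} and \eqref{e:K-sum},
$$
\liminf_{\ep\to0}\ep^{3/2}\log P(\cL_\ep\in A_n)\ge-\sum_{i\le n}\Sigma_n(\ga_i,f_i)\ge-\tfrac43\cK(\rho).
$$
The large deviation upper bound gives $\inf_{A_n}J\le\frac43\cK(\rho)$. Since $J$ is good, $A_n$ meets the compact set $\{J\le\frac43\cK(\rho)\}$. Choose $e_n$ in the intersection, and let $e$ be a limit point of this sequence. Then $J(e)\le\frac43\cK(\rho)$, and in particular $e\ge d$.

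Fix $i$ and dyadic rationals $a<b$ in the domain of $\ga_i$. For large $n$, the interval $[a,b]$ is a union of members of $\cQ_n(\ga_i)$, so the triangle inequality gives $e_n(\bg_i(a);\bg_i(b))\ge\int_a^b(f_i-\ga_i'^2)$. This passes to $e$, and extends to all $a<b$ by continuity. Thus $e$ dominates every $(\ga_i,f_i)$, and $e\ge e_\rho$ by Lemma \ref{l:local}.
\end{proof}

\section{Finite-rate metrics}\label{s:finite}

We now attach a density to each metric of finite rate, and show that it recovers the metric.

\begin{lemma}\label{l:max}
If $J(e)<\infty$, then there is a largest density $\rho_e$ among the densities $\rho$ with $e_\rho\le e$. It satisfies $\frac43\cK(\rho_e)\le J(e)$.
\end{lemma}

\begin{proof}
The family $\mathcal F=\{\rho:e_\rho\le e\}$ contains $0$, since $e\ge d$. It is closed under countable suprema by Lemma \ref{l:local}, and $\frac43\cK\le J(e)$ on $\mathcal F$ by Proposition \ref{p:cone}\ref{i:upper}. Let $\rho_e$ be the supremum of a sequence in $\mathcal F$ whose entropies tend to $\sup_{\mathcal F}\cK$. Then $\rho_e$ maximizes $\cK$ on $\mathcal F$. For any $\rho\in\mathcal F$ we get $\cK(\rho\vee\rho_e)\le\cK(\rho_e)<\infty$, which forces $\rho\le\rho_e$.
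\end{proof}

\begin{proposition}\label{p:structure}
If $J(e)<\infty$, then $e=e_{\rho_e}$, and $|\ga|_e=\int(\rho_e\circ\bg-\ga'^2)$ for every $\ga\in H^1$.
\end{proposition}

\begin{proof}
Fix $s<t$, let $D_n=\{s+j2^{-n}(t-s):0\le j\le2^n\}$, and let $D=\bigcup_nD_n$. Given any function $\ga:D\to\R$, let $S_n$ be the sum of $e(\bg(a);\bg(b))$ over consecutive points $a<b$ of $D_n$. By the triangle inequality, $S_n$ decreases to a limit $S$. We claim that if $S>-\infty$, then $\ga$ extends to a path in $H^1$ and
\begin{equation}\label{e:claim}
S\le\int_s^t\big(\rho_e\circ\bg-\ga'^2\big).
\end{equation}

Let $\ga_n$ be the linear interpolation of $\ga|_{D_n}$. Let $f_n\ge0$ be the step function equal to $(e-d)(\bg(a);\bg(b))/(b-a)$ between consecutive points $a<b$ of $D_n$. By these definitions and the triangle inequality,
\begin{equation}\label{e:discrete}
S_n=\int_s^t(f_n-\ga_n'^2),\qquad e(\bg(a);\bg(b))\ge\int_a^b(f_n-\ga_n'^2)\quad\text{for all }a<b\text{ in }D_n.
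\end{equation}
The last sentence of Lemma \ref{l:sum} gives $\frac43\int f_n^{3/2}\le J(e)$. So along a subsequence, $f_n$ converges weakly in $L^{3/2}$ to some $f\ge0$. Also, $\int\ga_n'^2=\int f_n-S_n$ is bounded. The slopes $\ga_n'$ form a martingale for the dyadic filtration of $[s,t]$, so they converge in $L^2$. Hence $\ga$ extends to a path in $H^1$, and $\ga_n'\to\ga'$ in $L^2$.

Passing to the limit in \eqref{e:discrete} gives $S=\int_s^t(f-\ga'^2)$, and gives \eqref{e:dom} for $a,b\in D$. By continuity, $e$ dominates $(\ga,f)$. Lemma \ref{l:local} for this single weighted path, together with the maximality of $\rho_e$, shows that $f\le\rho_e\circ\bg$ almost everywhere. This proves \eqref{e:claim}.

Now let $u=(x,s;y,t)$. Set $\ga(s)=x$ and $\ga(t)=y$. Using the composition law, define $\ga$ successively on $D_1,D_2,\dots$ so that each new point splits the pair formed by its two neighbors. Then $S_n=e(u)$ for all $n$, and \eqref{e:claim} gives $e(u)\le e_{\rho_e}(u)$. The reverse inequality holds by the definition of $\rho_e$.

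Finally, let $\ga\in H^1$ have domain $[s,t]$. Since $e$ dominates $(\ga,\rho_e\circ\bg)$, we have
$$
-\infty<\int_s^t(\rho_e\circ\bg-\ga'^2)\le|\ga|_e\le S.
$$
By \eqref{e:claim}, the last two inequalities are equalities.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:rate}}

Let $\rho$ be a density of finite entropy. By Proposition \ref{p:cone}\ref{i:lower}, there is a metric $e\ge e_\rho$ with $J(e)\le\frac43\cK(\rho)$. Lemma \ref{l:max} gives $\rho\le\rho_e$ and
$$
\tfrac43\cK(\rho)\le\tfrac43\cK(\rho_e)\le J(e)\le\tfrac43\cK(\rho).
$$
Therefore $\rho_e=\rho$, and $e=e_\rho$ by Proposition \ref{p:structure}. We have shown that
$$
e_\rho\in\cE,\qquad J(e_\rho)=\tfrac43\cK(\rho),\qquad\rho_{e_\rho}=\rho.
$$
Conversely, by Lemma \ref{l:max} and Proposition \ref{p:structure}, every $e$ with $J(e)<\infty$ is the planted metric of a density of finite entropy. So $\rho\mapsto e_\rho$ is a bijection from these densities onto $\{J<\infty\}$, and $J$ is the function
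$$
I(e)=\begin{cases}\frac43\cK(\rho)&\text{if }e=e_\rho\text{ with }\cK(\rho)<\infty,\\ \infty&\text{otherwise.}\end{cases}
$$
In particular, $I$ is good, and $J$ does not depend on the subsequence. If one of the bounds in Theorem \ref{t:main} failed for some set $A$, it would fail by a fixed margin along some sequence $\ep_k\to0$. Corollary \ref{c:subseq} applied to that sequence would give a contradiction. This proves the large deviation principle. The length formula of Theorem \ref{t:rate} is contained in Proposition \ref{p:structure}.

The entropy vanishes only at $\rho=0$, so $I$ vanishes exactly at $e_0=d$. Lastly, let $e\le e'$ be distinct metrics of finite rate. Then $\rho_e\le\rho_{e'}$ by maximality, and $\rho_e\ne\rho_{e'}$ because these densities determine $e$ and $e'$. Hence $\cK(\rho_e)<\cK(\rho_{e'})$, that is, $I(e)<I(e')$. \qed

\end{document}
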